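\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}[1]{\mathbf{1}[#1]}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\begin{titlepage}
\title{The Exact Welfare Guarantee of Competitive Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well users are served when $K$ search engines, or other randomized algorithms, compete for them, and each user picks the engine that serves him best. The model is that of Kempe and Lucier, extended to users who stay with one engine across searches, and to arbitrary concave utilities. Their welfare guarantees do not cover such rational users once engines earn anything from a dissatisfied visitor.

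Our main result is a user-by-user guarantee. Suppose that engines maximize market share, and compare any coarse correlated equilibrium with any $K$ algorithms chosen by a planner. After a shift of $1/(2K)$, the ratio between a random user's satisfaction in the two outcomes second-order stochastically dominates the uniform distribution on $[0,1]$. Up to this shift, every equilibrium therefore achieves a $1/e$ fraction of the optimal Nash welfare. If the planner can satisfy a fraction $V \geq 2/K$ of the users, then every equilibrium satisfies a fraction $V^2/2$. These bounds are tight. More generally, we determine the worst-case equilibrium welfare of the extended model exactly, for every $K$, every $V$, and every mix of per-impression and per-click revenue.

Below $V=1/K$, competition can fail completely, already in the original model. For instance, a single engine may be able to satisfy $49\%$ of the users, while two competing engines satisfy an arbitrarily small fraction in every equilibrium. Finally, for users who are not fully rational, we characterize the symmetric continuous selection rules whose Price of Anarchy is bounded.
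\end{abstract}
\end{titlepage}

\section{Introduction} \label{sec:introduction}

The first welfare theorem explains why competition is efficient when goods are sold at prices. Search results, recommendations and the answers of language models are mostly given away, and their providers are paid for the users they attract. To such a provider, a user who prefers her slightly is worth as much as one who prefers her greatly. It is not evident that this kind of competition comes with any welfare guarantee.

Kempe and Lucier~\cite{KL} made the question precise for web search. They proved that equilibria achieve half of the optimal welfare when engines are paid only for satisfied users, or when demand is a convex function of quality. They also showed that a factor $\Omega(\sqrt{N})$ can be lost with $N$ pages when users pick engines in proportion to quality. Neither result covers the most basic case, in which engines are paid for visits and each user goes to the engine that is best for him. Kempe and Lucier also asked what happens when users choose one best engine for all of their queries.

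In this paper, we analyze both settings. The loss in welfare turns out to be governed by the fraction of users that a planner could satisfy, whatever the number of pages and the structure of the ranking problem.

\subsection{A brief overview of the model}

Each of $K$ engines commits to a randomized algorithm for ranking pages. A user evaluates an algorithm by the probability that it satisfies him, and visits an engine for which this probability is highest. The engine earns $1$ if he is satisfied, and $\beta \in [0,1]$ otherwise. Thus, $\beta=1$ is competition for market share (per-impression advertising), while $\beta=0$ corresponds to per-click advertising. The welfare $W$ is the probability that a random user is satisfied, and $\OPT$ is the largest welfare that any $K$ algorithms achieve.

Our guarantees use only that the engines share a convex set of strategies, on which each user's satisfaction is concave and lies in $[0,1]$. They therefore apply to any providers who have access to the same products and can randomize among them.

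\subsection{Our Results}

\begin{enumerate}
\item \textbf{A user-by-user guarantee} (Theorem~\ref{thm:main} and Corollary~\ref{cor:uniform}). Let $\beta=1$, and fix any coarse correlated equilibrium and any $K$ benchmark algorithms. Let $R$ be the ratio of a random user's satisfaction at equilibrium to his satisfaction with his favorite benchmark algorithm. Then, for every non-decreasing concave function $g$,
\begin{align*}
\E\Big[g\Big(R+\frac{1}{2K}\Big)\Big] & \geq \int_0^1 g(r)\,dr .
\end{align*}
Up to the shift, the ratio has arithmetic mean at least $1/2$ and geometric mean at least $1/e$. There are pure equilibria in which $R$ is arbitrarily close to uniform.

\item \textbf{The exact worst-case welfare} (Theorem~\ref{thm:curve}). For all $K$ and $\beta$, we give an explicit function $\omega$ such that every equilibrium has $W \geq \omega(\OPT)$. When users are loyal to one engine, the bound is tight at every point, even for pure equilibria. For $\beta=0$, we have $\omega(V)=V/2$, while for $\beta=1$,
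\begin{align} \label{eqn:square}
\omega(V) & = \begin{cases}
0 & \text{if } V \leq 1/K,\\
\frac{2}{K}\big(V-\frac1K\big) & \text{if } 1/K \leq V \leq 2/K,\\
V^2/2 & \text{if } V \geq 2/K.
\end{cases}
\end{align}
The last case is tight already for the simplest instances of~\cite{KL}, in which each user desires a single page (Proposition~\ref{prop:singleton}).

\item \textbf{Collapse below $1/K$} (Theorem~\ref{thm:collapse}). The first case of \eqref{eqn:square} also occurs in the original game. For every $M<1/K$, there are instances in which one page satisfies an $M$ fraction of the users, yet a symmetric Nash Equilibrium has arbitrarily small welfare. With two engines, \emph{every} coarse correlated equilibrium is this bad. Competition can thus be worse than a single engine by an unbounded factor, even when the optimum is a constant.

\item \textbf{Other user behavior} (Theorem~\ref{thm:rules}). For $\beta>0$, a symmetric continuous selection rule that responds to quality has bounded Price of Anarchy if and only if the market share won by offering satisfaction $x$, against rivals who offer none, grows by $O(x)$ as $x \to 0$. Convexity, the sufficient condition of~\cite{KL}, is one way to meet this criterion.
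\end{enumerate}

In the examples of~\cite{KL}, randomized search results are the cause of inefficiency. With rational users, the option to randomize is also the source of the guarantee. By mixing all of the planner's algorithms, a single engine can compete for every badly served user at once. The collapse result needs a different approach: we cannot describe the equilibria explicitly, and instead use the central limit theorem to improve on any candidate that serves users well.

\subsection{Related Work}

Competition between algorithms was studied by Immorlica et al.~\cite{dueling}, and its welfare by Dehghani et al.~\cite{DHMS}. In those games, two players are compared on their realized outputs, and the benchmark is a single algorithm. In the model of~\cite{KL}, users compare expected performance, and the benchmark may specialize $K$ algorithms.

When providers are paid for the value they create, constant bounds on the Price of Anarchy follow from arguments in the style of valid utility games~\cite{vetta}; see \cite{KL} and, for recommender systems, Yao et al.~\cite{yao}. Ben-Porat and Tennenholtz~\cite{BT} design mediators for strategic providers. Wei, Shi, and Zhang~\cite{WSZ} show that adding models or platforms to a market for generative models can lower welfare. In a model with production costs, Jagadeesan, Garg, and Steinhardt~\cite{JGS} show that equilibria without specialization choose a direction maximizing Nash welfare. Our Nash welfare bound concerns all equilibria, and compares them with a specialized optimum.

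Stable lotteries~\cite{CJMW} and the alignment games of Cai and Zheng~\cite{CZ} have an ordinal guarantee: when $K$ alternatives are on offer, at most about a $1/K$ fraction of users prefer any given outside alternative. A union bound extends this to small menus, but says essentially nothing about an arbitrary menu of size $K$. That is the case needed for the Price of Anarchy.

Our guarantee is proved by a smoothness argument~\cite{roughgarden} with a randomized deviation, like those of Syrgkanis and Tardos~\cite{ST} for auctions. Uniform randomization as a response to relative competition goes back at least to Bell and Cover~\cite{BC} and Myerson~\cite{myerson}. When $\beta=1$ and each user desires one page in the first slot, our game is the multiplayer Colonel Blotto game, and we use an equilibrium of Boix-Adser\`a, Edelman, and Jayanti~\cite{BEJ} as an example. We couple random weights using a theorem of Wang and Wang~\cite{WW}. Such couplings were applied to Blotto games by Perchet, Rigollet, and Le~Gouic~\cite{PRL}.

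\section{Models and Concepts} \label{sec:models}

We write $[n]=\{1,\ldots,n\}$ and $z_+=\max(z,0)$, and let $\Delta_k$ be the set of probability vectors with $k$ coordinates. As in~\cite{KL}, an engine is ``she'' and a user is ``he.''

\subsection{Convex Markets and Search Games}

A \emph{convex market} has $K \geq 2$ engines, a compact convex set $C \subseteq \mathbb{R}^m$ of pure strategies, and a distribution over finitely many user types $\theta$. Each type has a continuous concave \emph{satisfaction function} $q_\theta: C \to [0,1]$. Each engine $i$ chooses a strategy $x^i \in C$, and earns $v(q_\theta(x^i))$ from a visitor of type $\theta$, where
\begin{align*}
v(q) & = \beta+(1-\beta)q .
\end{align*}
Her payoff $u_i$ is her expected revenue from a random user.

Except in Section~\ref{sec:rules}, users are \emph{rational}: they visit an engine that maximizes $q_\theta(x^i)$. Our guarantees hold for every (measurable) way of breaking ties. In our examples, ties are broken uniformly at random; this is the Majority selection rule of~\cite{KL}. Three special cases are of interest.

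\begin{description}
\item[The Search Game~\cite{KL}.] A pure strategy is a distribution over permutations of the pages. A type is a pair $(S,t)$ of a set of desired pages and a patience threshold. His satisfaction is the probability that a page of $S$ appears in the first $t$ slots. When all users have $t=1$, a strategy is just a distribution over pages.

\item[The Singleton Game~\cite{KL}.] This is the Search Game with $t=1$ and $|S|=1$ for all users.

\item[The Loyal Search Game.] This is our formalization of the extension proposed in the conclusions of~\cite{KL}. A strategy specifies a distribution over permutations for each query. A type is a distribution over searches, each consisting of a query and a pair $(S,t)$. His satisfaction is the probability that a random one of his searches succeeds.
\end{description}

Loyal users can have any linear satisfaction function $q(x)=\sum_n c_n x_n$ with $c_n \in [0,1]$. Such a user always issues the same query with $t=1$, and on each occasion includes page $n$ in $S$ with probability $c_n$.

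\subsection{Equilibria and Welfare}

A distribution over profiles $(x^1,\ldots,x^K)$ is an \emph{$\epsilon$-coarse correlated equilibrium} ($\epsilon$-CCE) if no engine gains more than $\epsilon$ in expectation by switching to a fixed strategy. When $\epsilon=0$, we call it a CCE. All pure, mixed and correlated equilibria are CCEs, and the empirical play of engines with average regret $\epsilon$ is an $\epsilon$-CCE. As in~\cite{KL}, users respond to the realized profile of pure strategies. By the theorem of Simon and Zame~\cite{SZ}, every convex market has a mixed Nash Equilibrium under some tie-breaking rule.

The \emph{welfare} $W$ is the expected satisfaction of a user with the engine he visits. Because $v$ is affine,
\begin{align} \label{eqn:total}
\sum_i \E[u_i] & = v(W).
\end{align}
A \emph{menu} is a list $a^1,\ldots,a^k \in C$, and it gives type $\theta$ the satisfaction $q^*=\max_j q_\theta(a^j)$. Let $\OPT_k$ be the maximum of $\E[q^*]$ over menus of size $k$, and let $\OPT=\OPT_K$. The Price of Anarchy (PoA) and the Price of Stability (PoS) are the ratios $\OPT/W$ for the worst and the best equilibrium, respectively.

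\section{Convexity, Randomization, and High Welfare} \label{sec:high}

In this section, we prove one inequality that holds in every convex market, derive our guarantees from it, and show that they are tight. For $b \in [0,1]$, define
\begin{align*}
\Phi_k(b) & = \max\left\{ \int_0^b \frac{z}{v(z)}\,dz ,\; \frac{b}{k\,v(1/k)} \right\},
\end{align*}
where we read $z/v(z)$ as $1$ when $\beta=0$. Note that $\Phi_k(b) \leq b$, with equality if $\beta=0$ or $k=1$. When $\beta=1$, we have $\Phi_k(b)=\max\{b^2/2,\,b/k\}$.

\subsection{A User-by-User Guarantee}

Fix an equilibrium and a menu. Draw a profile from the equilibrium and, independently, a user $\theta$. Let $q=\max_i q_\theta(x^i)$ be his satisfaction, and define his \emph{satisfaction ratio} as $R=\min(1,q/q^*)$, with $R=1$ if $q^*=0$.

\begin{theorem} \label{thm:main}
For every $\epsilon$-CCE of a convex market, every menu of size $k$, and every $b \in [0,1]$,
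\begin{align*}
\E\big[v(q^*) \cdot (b-R)_+\big] & \leq \frac{k}{K} \cdot \big(v(W)+K\epsilon\big) \cdot \Phi_k(b).
\end{align*}
\end{theorem}

The proof lets an engine deviate to a convex combination of the menu with random weights. The weights must sum to $1$ with certainty, while each of them needs a prescribed distribution. We obtain them from the following result.

\begin{theorem}[Wang and Wang~\cite{WW}] \label{thm:ww}
Let $k \geq 2$, and let $P$ be a distribution with a non-increasing density on its support $[0,c]$ and with mean at least $c/k$. Then there are $k$ random variables, each with distribution $P$, whose sum is constant.
\end{theorem}

The conclusion remains true if $P$ also has an atom at $0$. Indeed, spreading the atom uniformly over $[0,\eta]$ keeps the density non-increasing and raises the mean, and we can take a weak limit of the couplings as $\eta \to 0$. In particular, if such a $P$ has $c \leq 1$ and mean $1/k$, then there is a random vector in $\Delta_k$ all of whose coordinates have distribution $P$.

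\begin{lemma} \label{lem:weights}
For all $k \geq 1$ and $b \in (0,1]$, there is a random vector $X \in \Delta_k$ such that for all $j \in [k]$ and $r \geq 0$,
\begin{align*}
\E\big[v(X_j) \cdot \Ind{X_j>r}\big] & \geq \frac{(b-r)_+}{k\,\Phi_k(b)} .
\end{align*}
\end{lemma}

\begin{proof}
If $k=1$ or $\beta=0$, let $X$ be a uniformly random vertex of $\Delta_k$. The left-hand side is $1/k$ for all $r<1$, which suffices because $\Phi_k(b)=b$.

Now assume that $k \geq 2$ and $\beta>0$, and write $I=\int_0^b z/v(z)\,dz$ and $J=\int_0^b 1/v(z)\,dz$. It is enough to specify a suitable distribution $P$ with mean $1/k$.

If $J \leq kI$, let $P$ have density $1/(kI\,v(z))$ on $(0,b]$, and put the remaining probability at $0$. The density is non-increasing and the mean is $1/k$. The left-hand side equals $(b-r)_+/(kI)$, and $I \leq \Phi_k(b)$.

If $J>kI$, let $c=\max(b,2/k) \leq 1$. The distribution on $[0,c]$ with density proportional to $1/v$ has mean at most $1/k$. For $c=b$, this is the assumption $I/J<1/k$; for $c=2/k$, it holds because the density is non-increasing. The uniform distribution on $[0,c]$ has mean at least $1/k$. Let $P$ be a mixture of the two with mean $1/k$, and let $p$ be its density. Then $p$ is non-increasing, while $v \cdot p$ is non-decreasing on $[0,c]$ and has integral $v(1/k)$. The left-hand side is therefore at least
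\begin{align*}
v(1/k) \cdot (1-r/c)_+ & \geq \frac{v(1/k)}{b} \cdot (b-r)_+ \; \geq \; \frac{(b-r)_+}{k\,\Phi_k(b)} . \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $b>0$. By \eqref{eqn:total}, some engine has expected payoff at most $v(W)/K$. Let her deviate to $y=\sum_j X_j a^j \in C$, where $X$ is drawn according to Lemma~\ref{lem:weights}, independently of everything else.

Fix the profile and the user, and let $a^j$ be his favorite strategy on the menu. Since $q_\theta$ is concave and non-negative, $q_\theta(y) \geq X_j q^*$. If $X_j>R$, then $R<1$, and hence $q_\theta(y)>Rq^*=q$. In this case, the user strictly prefers the deviating engine to all others, and she earns at least
\begin{align*}
v(X_j q^*) & = v(X_j)\,v(q^*)+\beta(1-\beta)(1-X_j)(1-q^*) \; \geq \; v(X_j)\,v(q^*).
\end{align*}
Taking the expectation first over $X$ and then over the profile and the user, the deviation earns at least $\E[v(q^*)(b-R)_+]/(k\,\Phi_k(b))$. By the equilibrium condition, it earns at most $v(W)/K+\epsilon$.
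\end{proof}

When engines maximize market share, the bound does not depend on the scale of any user's satisfaction function.

\begin{corollary} \label{cor:uniform}
Let $\beta=1$, and consider any CCE and any menu of size $K$.
\begin{enumerate}
\item For every event $\mathcal{E}$ with probability $p \geq 2/K$, we have $\E[R \mid \mathcal{E}] \geq p/2$.
\item For every non-decreasing concave $g$ on $(0,\infty)$, we have $\E[g(R+\frac{1}{2K})] \geq \int_0^1 g(r)\,dr$.
\item If $q^*>0$ for all types, then $\exp \E[\ln (q+\frac{q^*}{2K})] \geq \frac1e \cdot \exp \E[\ln q^*]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} states that $\E[(b-R)_+] \leq \max\{b^2/2,\,b/K\}$. For the first part, take $b=p$, which gives $\E[(p-R)\Ind{\mathcal{E}}] \leq p^2/2$.

For the second part, let $Z=R+\frac{1}{2K}$. Since $\max\{b^2/2,\,b/K\} \leq \frac12(b+\frac{1}{2K})^2$, we have $\E[(b-Z)_+] \leq b^2/2$ for all $b \in [0,1]$. For $b>1$, it follows that $\E[(b-Z)_+] \leq (b-1)+\frac12$. Thus, $\E[(b-Z)_+] \leq \int_0^1 (b-r)_+\,dr$ for all $b$, which is the standard criterion for second-order stochastic dominance. The third part is the case $g=\ln$, together with $q \geq Rq^*$.
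\end{proof}

Some shift is necessary in the third part, because a minority of less than $1/K$ of the users may receive nothing at equilibrium. The argument also tolerates some inattention. If each user visits an engine within a factor $\alpha \geq 1$ of his best one, then the same proof applies with $R=\min(1,\alpha q/q^*)$, and a user's satisfaction is at least $Rq^*/\alpha^2$.

\subsection{The Exact Worst-Case Welfare}

We next turn to total welfare. For $V \in [0,1]$, define
\begin{align*}
\omega(V) & = \max_{b \in [0,1]} \frac{bV-\beta\,\Phi_K(b)}{1+(1-\beta)\,\Phi_K(b)} .
\end{align*}
This function is continuous and non-decreasing. Direct maximization gives \eqref{eqn:square} for $\beta=1$, and $\omega(V)=V/2$ for $\beta=0$. In general, the choice $b=1$ shows that $\omega(V) \geq (V-\beta)/(2-\beta)$.

\begin{theorem} \label{thm:curve}
Let $K \geq 2$ and $\beta \in [0,1]$.
\begin{enumerate}
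\item Every CCE of every convex market has $W \geq \omega(\OPT)$.
\item For all $V \in (0,1]$ and $\eta>0$, there is an instance of the Loyal Search Game with $K+1$ pages and $\OPT \geq V-\eta$ that has a pure Nash Equilibrium with $W \leq \omega(V)+\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, apply Theorem~\ref{thm:main} to an optimal menu of size $k$. Since $q^* \leq v(q^*)$, we have $q \geq Rq^* \geq bq^*-v(q^*)(b-R)_+$. Taking expectations,
\begin{align} \label{eqn:smaller-menus}
W & \geq b \cdot \OPT_k-\frac{k}{K} \cdot v(W) \cdot \Phi_k(b).
\end{align}
The claim follows by setting $k=K$ and solving for $W$.

For the second part, the idea is to let all engines display one mediocre page, whose quality for the different users is just high enough to deter every deviation. We first find the right distribution of qualities. Write $\omega=\omega(V)$ and $U=v(\omega)$. The definition of $\omega$ can be restated as $\omega=\max_b\,(bV-U\Phi_K(b))$. For $\alpha \in [0,1]$, let
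\begin{align*}
h_\alpha(z) & = \alpha \cdot \frac{z}{v(z)}+(1-\alpha) \cdot \frac{1}{K\,v(1/K)} .
\end{align*}
Then $h_\alpha$ is continuous and non-decreasing, and $\Phi_K(b)=\max_\alpha \int_0^b h_\alpha(z)\,dz$. The quantity $\int_0^b (V-Uh_\alpha(z))\,dz$ is concave in $b$ and affine in $\alpha$. By the minimax theorem, there is an $\alpha$ for which its maximum over $b$ equals $\omega$. For this $\alpha$, let $F=\min(V,Uh_\alpha)$. Then
\begin{align} \label{eqn:F}
\int_0^1 (V-F(z))\,dz & = \omega
\qquad \text{and} \qquad
\sum_j v(y_j)F(y_j) \leq U \quad \text{for all } y \in \Delta_K.
\end{align}
The inequality holds because $\sum_j v(y_j)=K\,v(1/K)$, and hence $\sum_j v(y_j)h_\alpha(y_j)=1$.

We may assume that $1/\eta$ is an integer. The pages are $0,1,\ldots,K$. A mass $V$ of users is labeled by pairs $(j,r)$. Here, $j \in [K]$ is uniform and independent of $r \in [0,1]$, and for each $z<1$, the users with $r \leq z$ have mass $F(z)$. Let $\bar{r}$ be $r$ rounded up to a multiple of $\eta$. User $(j,r)$ is satisfied by page $j$ with probability $1-\eta$, by page $0$ with probability $\bar{r}$, and by no other page. The remaining users are satisfied only by page $0$, with probability $\eta$. There are finitely many types, and the pages $1,\ldots,K$ show that $\OPT \geq V-\eta$.

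Suppose that all engines display page $0$. By \eqref{eqn:F}, we have $\omega \leq W \leq \omega+\eta$, so each engine earns $v(W)/K \geq U/K$. Any deviation moves some probability $s>0$ to a distribution $y \in \Delta_K$ over the other pages. The deviating engine loses all unlabeled users. She offers user $(j,r)$ the satisfaction $(1-s)\bar{r}+s(1-\eta)y_j$. He visits her only if $\bar{r} \leq (1-\eta)y_j$, and in that case, his satisfaction is at most $y_j$. Her payoff is thus at most $\frac1K \sum_j v(y_j)F(y_j) \leq U/K$, so the profile is an equilibrium.
\end{proof}

In particular, the PoA is at most $2/\OPT$ when $\beta=1$ and $\OPT \geq 2/K$, and it is at most $4$ whenever $\beta \leq \OPT/2$. Inequality~\eqref{eqn:smaller-menus} also compares competition with smaller planners. For every $\beta$, it gives $W \geq \OPT_1-1/K$. For $\beta=1$ and $k \geq 2$, it gives $W \geq \OPT_k-k/(2K)$.

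When $\beta=V=1$, we can take $F(z)=z$ in the construction. The satisfaction ratio then tends to the uniform distribution as $\eta \to 0$. Hence, the first part of Corollary~\ref{cor:uniform} is tight for every $K$, and the other two parts are tight as $K \to \infty$. A variant of this instance shows that the option to randomize is essential. If $\bar{r}=\eta$ for all users, and each engine must display a fixed page, then displaying page $0$ is an equilibrium with welfare $\eta$.

\subsection{Tightness in the Singleton Game}

The bound $\OPT^2/2$ cannot be improved by excluding loyal users.

\begin{proposition} \label{prop:singleton}
Let $\beta=1$, $V \in (0,1)$ and $\eta>0$. There is an instance of the Singleton Game with $\OPT \geq V$ that has a mixed Nash Equilibrium with $W \leq \frac{K}{2K-1}V^2+\eta$. If $K$ is even, it also has a CCE with $W \leq V^2/2+\eta$.
\end{proposition}

\begin{proof}
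There are $K$ blocks of pages. Each block contains one page that is desired with probability $V/K$, and $m \geq 1/\eta$ pages that are each desired with probability $(1-V)/(Km)$. Write $\gamma_n$ for the probability that page $n$ is desired. Each engine draws a vector $y \in \Delta_K$, and displays page $n$ of block $j$ with probability $K\gamma_n y_j$. We consider two ways to draw these vectors.

In the first, due to~\cite{BEJ}, the engines draw independently from the Dirichlet distribution with all parameters $\frac{1}{K-1}$, so that $\Pr[y_j \leq z]=z^{1/(K-1)}$. In the second, $Z$ is uniform on $[0,1]$, and engines $2i-1$ and $2i$ both use $y_{2i-1}=Z$ and $y_{2i}=1-Z$.

In both cases, each engine earns $1/K$, and the largest $y_j$ among her rivals is uniform on $[0,1]$ for every $j$. A deviation to a distribution $x$ over pages therefore earns $\sum_n \gamma_n \min(1,\frac{x_n}{K\gamma_n}) \leq 1/K$, so both are equilibria. The largest $y_j$ among all engines has mean $\frac{K}{2K-1}$ in the first case and $\frac12$ in the second. The welfare is this mean multiplied by $K\sum_n \gamma_n^2=V^2+(1-V)^2/m$.
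\end{proof}

\section{Symmetric Equilibria and Vanishing Welfare} \label{sec:collapse}

For $\beta=1$ and $\OPT<1/K$, Theorem~\ref{thm:curve} allows the welfare to vanish. Its example relies on a page that gives many users a tiny probability of satisfaction. The Search Game has no such pages: a permutation either satisfies a user or does not. Moreover, the equilibria in Proposition~\ref{prop:singleton} retain welfare $V^2/2$ however small $V$ is. One might therefore expect the quadratic bound to hold for all $V$ in the Search Game. We show that it does not.

\begin{theorem} \label{thm:collapse}
Let $\beta=1$, $K \geq 2$, $0<M<1/K$ and $\eta>0$. There is an instance of the Search Game in which a single page satisfies an $M$ fraction of the users, and which has a symmetric mixed Nash Equilibrium with $W \leq \eta$. If $K=2$, then every CCE of this instance has $W \leq \eta$.
\end{theorem}

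The threshold $1/K$ is sharp, because $W \geq \OPT_1-1/K$ in every CCE.

In the instance, most users desire a large random set of obscure pages. Engines that spread their probability over these pages offer such a user nearly the same satisfaction, so he is won by a very small margin. An engine that diverts a constant probability to the popular page then loses almost all of these users. The difficulty is that engines can create larger margins by gambling on fewer pages. We use sets of many different sizes, so that no gamble produces large margins for more than a few of them.

\subsection{The Instance}

Fix $K$ and $M$, and let $L$ be a large integer. All $o(1)$ terms refer to $L \to \infty$, and are uniform over strategies and levels. Define
\begin{align*}
\tau_1 & = L, & \tau_{\ell+1} & = \tau_\ell^4, & d_\ell & = \tau_\ell^3, & N & = \tau_L^8,
\end{align*}
so that $d_L^2/N=o(1)$. The pages are $0,1,\ldots,N$, and all users have patience $1$. An $M$ fraction are \emph{mainstream users}, who desire $\{0\}$. The rest are \emph{niche users}. A niche user has a uniformly random \emph{level} $\ell \in [L]$, and desires a uniformly random set $S \subseteq [N]$ of size $d_\ell$.

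A strategy is a distribution $x$ over pages, and it offers the satisfaction $x(S)=\sum_{n \in S} x_n$. For a user of level $\ell$, we rescale this quantity and call $Y_\ell(x)=\frac{N}{d_\ell}\,x(S)$ the \emph{offer} of $x$. Let $w=Nx_n$ for a uniformly random $n \in [N]$, so that $\E[w]=1-x_0$. Independent uniform draws of $d_\ell$ pages are distinct with probability at least $1-d_L^2/N$. Hence, up to $o(1)$ in total variation distance, $Y_\ell(x)$ is the average of $d_\ell$ independent copies of $w$. We use this description in the next two proofs. Let
\begin{align*}
H_\ell(x) & = \E\big[w \cdot \Ind{w \leq \tau_\ell}\big].
\end{align*}
This quantity is non-decreasing in $\ell$, and at most $1-x_0$. Our first lemma says that it predicts the offer to most users.

\begin{lemma} \label{lem:concentration}
Fix $\zeta>0$. For every strategy $x$, a random niche user has $|Y_\ell(x)-H_\ell(x)| \leq \zeta$ with probability $1-o(1)$.
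\end{lemma}

\begin{proof}
We split the $d_\ell$ draws of $w$ by size. The probability that some draw exceeds $\tau_{\ell+1}$ is at most $d_\ell/\tau_{\ell+1} \leq 1/L$. The contribution to the average of the draws that are at most $\tau_\ell$ has mean $H_\ell(x)$ and variance at most $\tau_\ell/d_\ell \leq 1/L^2$. The contribution of the draws in $(\tau_\ell,\tau_{\ell+1}]$ is non-negative, with mean $H_{\ell+1}(x)-H_\ell(x)$; averaged over $\ell$, this mean is at most $1/L$. The lemma follows from the inequalities of Chebyshev and Markov.
\end{proof}

The second lemma says that what a strategy offers from some level onward can be extended to the lower levels, without changing the distribution of offers at the higher ones. The approximation is uniform in the distribution functions, so it preserves the outcome of arbitrarily close contests.

\begin{lemma} \label{lem:replacement}
Let $x$ be a strategy and $j \in [L]$, with $H_j(x) \geq 1/2$. There is a strategy $x'$ with $x'_0=x_0$ and $H_1(x') \geq H_j(x)-o(1)$, such that for all levels $\ell \geq j$,
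\begin{align*}
\sup_y \big| \Pr[Y_\ell(x') \leq y]-\Pr[Y_\ell(x) \leq y] \big| & = o(1).
\end{align*}
\end{lemma}

\begin{proof}
Write $\tau=\tau_j$, and call a page $n \in [N]$ \emph{light} if $Nx_n \leq \tau$. The fraction $\pi$ of light pages is at least $1-1/\tau$. Let $m$ and $\sigma^2$ be the mean and variance of $w$ on the light pages. Then $H_j(x)=\pi m$, $\frac12 \leq m \leq 1$, and $\sigma^2 \leq \tau$. If $\sigma<1$, we take $x'=x$; this suffices because $H_j(x)-H_1(x) \leq (\sigma^2+m^2)/\tau_1 \leq 2/L$.

Now assume that $\sigma \geq 1$. Select a fraction $\rho \in [\frac{1}{2\tau^2},\frac{1}{\tau^2}]$ of the light pages. Obtain $x'$ from $x$ by setting
\begin{align*}
Nx'_n & = \begin{cases}
m+\sigma\sqrt{(1-\rho)/\rho} & \text{on the selected pages},\\
m-\sigma\sqrt{\rho/(1-\rho)} & \text{on the other light pages}.
\end{cases}
\end{align*}
This preserves the mean and variance on the light pages. The second value lies between $m-\sqrt{2/\tau}>0$ and $1$. Hence, $x'$ is a strategy, and $H_1(x') \geq \pi(1-\rho)(m-\sqrt{2/\tau})=H_j(x)-o(1)$.

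Fix $\ell \geq j$, and use the same $d_\ell$ random pages for $x$ and $x'$. Condition on which draws are not light and on their values; these draws contribute equally to both offers. By Markov's inequality, with probability at least $1-2/\tau$, the number $D$ of light draws is at least $d_\ell/2 \geq \tau^3/2$. Under either strategy, the light draws are independent and identically distributed, with mean $m$ and variance $\sigma^2$. They lie within $2\tau\sigma$ of their mean, so their third absolute central moment is at most $2\tau\sigma^3$. By the Berry--Esseen theorem, the distribution functions of both sums are within $O(\tau/\sqrt{D})=o(1)$ of the same normal distribution function.
\end{proof}

\subsection{Engines Abandon the Mainstream Users}

For a distribution $\mu$ over strategies, let $u(x,\mu)$ be the payoff of $x$ against $K-1$ independent draws from $\mu$. By symmetry, its average over $x \sim \mu$ is $1/K$. Let $e_0$ be the strategy that always displays page $0$. We call $\mu$ \emph{stable} if it is invariant under permutations of the pages in $[N]$, and $u(x,\mu) \leq 1/K$ for all $x \neq e_0$. (The exception for $e_0$ will be useful when we prove existence.)

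\begin{lemma} \label{lem:stable}
Uniformly over stable distributions $\mu$, we have $\E_{x \sim \mu}[x_0]=o(1)$.
\end{lemma}

\begin{proof}
The proof has two steps. First, few niche users receive low offers from all engines, since otherwise an engine could use Lemma~\ref{lem:replacement} to capture them. Second, an engine that serves the mainstream users can win only these few niche users, which leaves her with less than $1/K$.

Fix $\delta \in (0,1/2)$. Let $x \sim \mu$, and let $Y=Y_\ell(x)$ be its offer to a random niche user. The intervals $[s/2,4s]$, for $s=\delta \cdot 10^{-i}$ and $i=1,\ldots,\lceil 2/\delta \rceil$, are disjoint. Thus, one of these values $s$ satisfies
\begin{align} \label{eqn:gap}
\Pr\big[x_0 \in [s/2,4s]\big]+\Pr\big[1-Y \in [s/2,4s]\big] & \leq \delta .
\end{align}
As $s$ comes from a finite set that does not depend on $L$, we may treat it as a constant.

Call an offer \emph{high} if it exceeds $1-s/2$, and \emph{low} if it is below $1-3s$. Call a strategy \emph{mainstream} if $x_0>4s$. By Lemma~\ref{lem:concentration}, a mainstream strategy makes a low offer with probability $1-o(1)$. Let $p$ be the probability that $x$ is mainstream, and let $B$ be the number of mainstream strategies among $K$ independent draws.

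By invariance, the offers of independent draws from $\mu$ to a fixed niche user are independent, with a distribution that depends only on his level $\ell$. Let $\lambda_\ell$ be the probability that such an offer is low. Then $A=\E[\lambda_\ell^K]$ is the probability that a random niche user receives $K$ low offers.

\medskip \noindent \emph{Step 1: bounding $A$.}
Consider the deviation that draws $x \sim \mu$ and plays the following strategy $x'$. If $H_L(x) \geq 1-s$, let $j$ be the first level with $H_j(x) \geq 1-s$, and obtain $x'$ from Lemma~\ref{lem:replacement}. Otherwise, set $j=L+1$ and $x'_0=\min(x_0,s)$, and spread the remaining probability evenly over $[N]$. In both cases, $x'_0=\min(x_0,s)$ and $H_1(x') \geq 1-s-o(1)$. Write $Y'=Y_\ell(x')$. By Lemma~\ref{lem:concentration},
\begin{align} \label{eqn:rare}
\Pr[Y' \text{ is low}] & = o(1) \qquad \text{and} \qquad \Pr[\ell<j \text{ and } Y \text{ is high}] = o(1).
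\end{align}

Let $g_\ell(y)$ be the probability that an offer $y$ wins a user of level $\ell$ against $K-1$ draws from $\mu$. This function is non-decreasing, and it is at least $\lambda_\ell^{K-1}$ unless $y$ is low. Therefore,
\begin{align*}
\hat{g}_\ell(y) & = \big(g_\ell(y)-\lambda_\ell^{K-1}\big) \cdot \Ind{y \text{ is high}}
\end{align*}
is non-decreasing, with values in $[0,1]$. Using Lemma~\ref{lem:replacement} for $\ell \geq j$ and \eqref{eqn:rare} for $\ell<j$, we get $\E[\hat{g}_\ell(Y')] \geq \E[\hat{g}_\ell(Y)]-o(1)$. Since $Y'$ is rarely low,
\begin{align*}
\E[g_\ell(Y')] & \geq \E[\lambda_\ell^{K-1}]+\E[\hat{g}_\ell(Y)]-o(1).
\end{align*}
On the other hand, a low offer wins only if all $K$ offers are low, and conditioned on this event, each engine wins with probability $1/K$. By \eqref{eqn:gap}, $Y$ is neither low nor high with probability at most $\delta$. Hence,
\begin{align*}
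\frac1K \; = \; \E[g_\ell(Y)] & \leq \E\Big[\frac{\lambda_\ell^K}{K}+(1-\lambda_\ell)\lambda_\ell^{K-1}\Big]+\E[\hat{g}_\ell(Y)]+\delta .
\end{align*}
Subtracting, the deviation increases the engine's share of the niche users by at least $(1-\frac1K)A-\delta-o(1)$.

Next, consider her share of the mainstream users. Except with probability $K\delta$, none of the $K$ draws has $x_0 \in [s/2,4s]$. In that case, if her own draw is not mainstream, then $x'_0=x_0$. If it is the only mainstream draw, then $x'_0=s$ still beats all rivals. She can therefore lose only when $B \geq 2$, and by symmetry, her share decreases by at most $\frac1K \Pr[B \geq 2]+K\delta$.

Because $x' \neq e_0$, the deviation is not profitable. Writing $O(\delta)$ for terms whose constants depend only on $K$, we conclude that
\begin{align} \label{eqn:A}
(1-M)(K-1)A & \leq M \cdot \Pr[B \geq 2]+O(\delta)+o(1).
\end{align}

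\noindent \emph{Step 2: bounding $p$.}
Let all $K$ engines draw independently from $\mu$. By stability, the engines whose draws are not mainstream earn at most $1-p$ in total, in expectation. Those with mainstream draws thus earn at least $p$. They earn at most $M \cdot \Pr[B \geq 1]$ from mainstream users. They win a niche user only if all $K$ offers are low, or if some mainstream draw makes an offer that is not low. Using \eqref{eqn:A},
\begin{align*}
p & \leq M \cdot \Pr[B \geq 1]+(1-M)A+o(1)\\
& \leq M \cdot \big(\Pr[B \geq 1]+\Pr[B \geq 2]\big)+O(\delta)+o(1)
\; \leq \; MKp+O(\delta)+o(1),
\end{align*}
where the last step uses $\E[B]=Kp$. Since $MK<1$, we obtain $p \leq \frac{O(\delta)}{1-MK}+o(1)$. Finally, $\E[x_0] \leq 4s+p \leq \delta+p$, and $\delta$ was arbitrary.
\end{proof}

\subsection{Existence of a Symmetric Equilibrium}

Payoffs are discontinuous, so it remains to show that an exact equilibrium exists under uniform tie-breaking.

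\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
We take a limit of equilibria of continuous games, and verify that ties create no profitable deviation.

Suppose first that users pick engine $i$ with probability proportional to $e^{\kappa x^i(S)}$. Payoffs are then continuous. Against a distribution that is invariant under permutations of $[N]$, averaging a best response over all permutations gives an invariant best response. The Kakutani--Glicksberg fixed point theorem~\cite{glicksberg}, applied to the invariant distributions, thus yields an invariant symmetric equilibrium $\mu^\kappa$, in which each engine earns $1/K$. Let $\mu$ be a weak limit of $\mu^\kappa$ along a sequence $\kappa \to \infty$. It is again invariant.

Call $x$ \emph{generic} if $\Pr_{y \sim \mu}[y(S)=x(S)]=0$ for every desired set $S$. Outside any neighborhood of the rival profiles that tie with $x$, the smoothed payoff of $x$ converges uniformly to its true payoff. Hence, $u(x,\mu) \leq 1/K$ for generic $x$. Almost every $x$ is generic, because each $x(S)$ is a non-constant affine function of $x$ that has to avoid only countably many values. For arbitrary $x$, we distinguish three cases.

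\medskip \noindent \emph{Case 1: $x(S)<1$ for every desired set $S$.}
Let $Z$ be uniform in the unit ball of the space of vectors that sum to $0$ and vanish outside the support of $x$. Let $Z'$ be an independent, uniformly random strategy. For small $\zeta>0$, the vector $x^\zeta=(1-\zeta^2)(x+\zeta Z)+\zeta^2 Z'$ is a strategy, and is almost surely generic. If $x(S)=0$, then $x^\zeta(S)>x(S)$ almost surely. If $0<x(S)<1$, then $Z(S)$ is symmetric and almost surely non-zero, so $\Pr[x^\zeta(S)>x(S)] \to 1/2$ as $\zeta \to 0$. In the limit, $x^\zeta$ thus keeps all strict wins of $x$, and turns each tie into a win with probability at least $1/2$. A tie is worth at most $1/2$, so $u(x,\mu) \leq \liminf_{\zeta \to 0} \E[u(x^\zeta,\mu)] \leq 1/K$.

\medskip \noindent \emph{Case 2: $x(S)=1$ for some niche set $S$.}
Then $x$ is supported on at most $d_L$ pages of $[N]$, and gives positive satisfaction to at most a $d_L^2/N=o(1)$ fraction of the users. It wins any other user only if all rivals give him satisfaction $0$, and then with probability $1/K$. A strategy with full support wins all such users, so by Case~1, their expected mass is at most $1/K$. Hence, $u(x,\mu) \leq 1/K^2+o(1)<1/K$.

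\medskip \noindent \emph{Case 3: $x=e_0$.}
The first two cases show that $\mu$ is stable, so $\E_{y \sim \mu}[y_0]=o(1)$ by Lemma~\ref{lem:stable}. Let $z$ be the expected mass of niche users to whom all rivals give satisfaction $0$. A strategy with full support that puts probability $1/2$ on page $0$ earns at least $M+z-o(1)$, so Case~1 gives $z \leq 1/K-M+o(1)$. For large $L$, it follows that
\begin{align*}
u(e_0,\mu) & \leq M+\frac{z}{K} \; \leq \; M+\frac{1/K-M}{K}+o(1) \; < \; \frac1K .
\end{align*}

Thus, $\mu$ is a symmetric Nash Equilibrium. A strategy $x$ satisfies a random user with probability at most $x_0+d_L/N$. Summing over the engines, $W \leq K(\E[x_0]+d_L/N)=o(1)$.

Finally, let $K=2$, and consider a CCE with marginals $\mu_1$ and $\mu_2$. Each engine can earn $1/2$ by playing an independent draw from her rival's marginal. The payoffs sum to $1$, so both engines earn exactly $1/2$, and $u(x,\mu_i) \leq 1/2$ for all $x$ and $i$. With two engines, this condition is linear in $\mu_i$. Averaging $\mu_i$ over all permutations of $[N]$ therefore gives a stable distribution, with the same distribution of $x_0$. Lemma~\ref{lem:stable} again shows that $W=o(1)$.
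\end{proof}

\section{Selection Rules with Bounded Price of Anarchy} \label{sec:rules}

We now consider the Search Game with users who are not fully rational. Following~\cite{KL}, a user who is offered the satisfaction probabilities $\mathbf{q}=(q_1,\ldots,q_K)$ visits engine $i$ with probability $f_i(\mathbf{q})$. The function $f_i$ is non-decreasing in $q_i$ and non-increasing in the other coordinates. We assume that the selection rule $f$ is continuous and symmetric in the engines. Mixed Nash Equilibria then exist~\cite{glicksberg}. Define
\begin{align*}
\phi(z) & = f_1(z,0,\ldots,0)-\frac1K \qquad \text{and} \qquad \Lambda = \sup_{z \in (0,1]} \frac{\phi(z)}{z} .
\end{align*}
We call $f$ \emph{responsive} if $\phi(1)>0$. Whether or not the planner's users also follow $f$, the optimal welfare lies between $\OPT_1$ and $K \cdot \OPT_1$, so the following theorem holds under either convention.

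\begin{theorem} \label{thm:rules}
Let $\beta>0$, and let $f$ be symmetric, continuous and responsive.
\begin{enumerate}
\item If $\Lambda<\infty$, then the PoA of the Search Game over all CCEs is bounded by a constant that depends only on $f$ and $K$.
\item If $\Lambda=\infty$, then the PoS of the Singleton Game is unbounded, even when correlated equilibria are allowed.
\end{enumerate}
\end{theorem}

\begin{proof}
For a given user and profile, write $Q=\sum_i q_i$. By symmetry and monotonicity, $q_i \geq q_j$ implies $f_i(\mathbf{q}) \geq f_j(\mathbf{q})$. Chebyshev's sum inequality then gives $\E[Q]/K \leq W \leq \E[Q]$.

For the first part, let $c=\phi(1)/2$. By continuity, there is a $\zeta>0$ such that $f_i(1,\mathbf{q}_{-i}) \geq 1/K+c$ whenever $Q \leq \zeta$. Also, monotonicity implies that $f_j(\mathbf{q}) \leq 1/K+\Lambda q_j$ for all $j$ and $\mathbf{q}$. Hence, for all $\mathbf{q}$,
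\begin{align*}
f_i(1,\mathbf{q}_{-i}) & \geq \frac1K+c-\frac{Q}{\zeta} \qquad \text{and} \qquad f_i(0,\mathbf{q}_{-i}) \geq \frac1K-\Lambda Q .
\end{align*}
By linearity, $\OPT_1$ is attained by a single permutation. An engine that deviates to it earns at least $\beta/K+c \cdot \OPT_1-(\Lambda+1/\zeta)\,\E[Q]$. By \eqref{eqn:total}, some engine earns at most $\beta/K+W$ at equilibrium. Therefore, $c \cdot \OPT_1 \leq (1+K\Lambda+K/\zeta) \cdot W$.

For the second part, fix $D \geq 2$, and choose $z$ with $\phi(z) \geq D^2 z$. In particular, $z \leq 1/D^2$. By continuity, there is a $\zeta>0$ such that whenever $Q \leq \zeta$, adding $z$ to $q_i$ raises $f_i$ by at least $\phi(z)/2$. The instance has $N \geq \max(2K/\zeta,\,1/z)$ rare pages, each desired with probability $\gamma=1/(N+D)$, and one popular page, desired with probability $D\gamma$. In any profile, at most $K/\zeta \leq N/2$ rare pages have $Q>\zeta$.

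Consider a correlated equilibrium, and let $G_i$ be the probability that engine $i$ is told to put on the popular page. She can instead move probability $z$ from that page to each of $\lfloor G_i/z \rfloor$ distinct, uniformly random rare pages. She loses at most $D\gamma$, and gains at least $\gamma\beta\phi(z)/4$ in expectation from each of these pages. The equilibrium condition gives $\E[\lfloor G_i/z \rfloor] \leq 4D/(\beta\phi(z))$, and hence $\E[G_i] \leq z+4/(\beta D) \leq 5/(\beta D)$. It follows that
\begin{align*}
W & \leq \sum_i \big(D\gamma\,\E[G_i]+\gamma\big) \; \leq \; 6K\gamma/\beta,
\end{align*}
while $\OPT_1=D\gamma$. As $D$ was arbitrary, the ratio is unbounded.
\end{proof}

Convex rules have $\Lambda \leq 1$. The first part also covers all responsive Lipschitz rules, such as logit choice, although with a larger constant than the factor $2$ of~\cite{KL}. The second part applies, for example, when $f_i$ is proportional to $1+\sqrt{q_i}$.

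\section{Conclusions and Future Work} \label{sec:conclusions}

We determined the welfare that competition guarantees to rational users. When engines compete for market share, the guarantee is naturally a relative one: up to a shift of $1/(2K)$, users fare at least as well as if each received a uniformly random fraction of what a planner would give him. This yields a constant fraction of the optimal Nash welfare, and a total welfare of $\OPT^2/2$ once $\OPT \geq 2/K$. When $\OPT<1/K$, competition can destroy essentially all of the value that a single engine would provide.

Several questions remain. The function $\omega$ is exact for loyal users. For the original Search Game, we gave matching examples only for $\beta=1$, outside the range $1/K \leq \OPT<2/K$; for Nash Equilibria with $\OPT \geq 2/K$, they match only as $K \to \infty$. Can the guarantee be improved in the remaining cases? Our collapse instances use a very large number of pages, and it would be interesting to know how fast the welfare can vanish as a function of $N$. We also do not know whether all Nash Equilibria can collapse when $K \geq 3$. Finally, we assumed that all engines have access to the same algorithms. Extending the guarantee to engines with different but overlapping technologies is a natural next step.

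\end{document}
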